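\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\vth}{\vartheta}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Temperature threshold for Boussinesq with non-slip walls]{Asymptotic stability of the Couette flow for the two-dimensional Boussinesq system with non-slip walls: temperature perturbations of size $\nu^{2/3}$}
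\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier-Stokes Boussinesq system near the Couette flow in $\bbT\times(-1,1)$, with non-slip walls, viscosity $\nu$ and thermal diffusivity $\mu$. We prove asymptotic stability for velocity perturbations of size $\e\min\{\nu,\mu\}^{1/2}$ and temperature perturbations of size $\e\min\{\nu,\mu\}^{1/2}\max\{\nu,\mu\}^{1/6}$ in Sobolev spaces. For $\nu=\mu$ the temperature exponent is $2/3$, while the exponents previously obtained for non-slip walls were $11/12$ and $5/6$. We also prove that our temperature size is optimal, in both parameters, for the velocity to remain $O(\min\{\nu,\mu\}^{1/2})$ in $L^\infty$ and in the inviscid damping norm.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Navier-Stokes Boussinesq system in the channel $\Omega=\bbT\times I$, where $\bbT=\bbR/2\pi\bbZ$ and $I=(-1,1)$:
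\begin{equation}\label{NSB}
\left\{\begin{aligned}
&\pa_tv+v\cdot\na v-\nu\Delta v+\na P=-\rho e_2,\qquad \na\cdot v=0,\\
&\pa_t\rho+v\cdot\na\rho-\mu\Delta\rho=0,\\
&v(t,x,\pm1)=(\pm1,0),\qquad \rho(t,x,\pm1)=1.
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $v$, the pressure $P$ and the temperature $\rho$, and $e_2=(0,1)$. For the viscosity $\nu$ and the thermal diffusivity $\mu$ we always write
\[
m=\min\{\nu,\mu\},\qquad M=\max\{\nu,\mu\}.
\]
The Couette flow $v_s=(y,0)$, $\rho_s=1$, $P_s=-y$ is a steady solution. The perturbation $u=(u^1,u^2)=v-v_s$, $\theta=\rho-1$ solves
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\pa_tu+y\pa_xu+(u^2,0)+u\cdot\na u-\nu\Delta u+\na p=-\theta e_2,\qquad\na\cdot u=0,\\
&\pa_t\theta+y\pa_x\theta+u\cdot\na\theta-\mu\Delta\theta=0,\\
&(u,\theta)|_{y=\pm1}=0,\qquad (u,\theta)|_{t=0}=(u_{in},\theta_{in}),
\end{aligned}\right.
\end{equation}
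and its vorticity $\om=\pa_yu^1-\pa_xu^2$ obeys
\begin{equation}\label{vort}
\pa_t\om+y\pa_x\om+u\cdot\na\om-\nu\Delta\om=\pa_x\theta .
\end{equation}
The non-slip condition gives no local boundary condition for $\om$, and it produces boundary layers.

We first review what is known. Take $\nu=\mu$, and say that stability holds at $(\alpha,\beta)$ if it holds for Sobolev perturbations of sizes $\e\nu^\alpha$ in the velocity and $\e\nu^\beta$ in the temperature. On $\bbT\times\bbR$, the result of Deng, Wu and Zhang \cite{DWZ} was improved to $(\frac13,\frac56)$ by Zhang and Zi \cite{ZZ}, and to $(\frac13,\frac23)$ by Niu and Zhao \cite{NZ}, who used a quasi-linearization. In a channel with Navier-slip walls, where $\om$ vanishes on the boundary, Wei and Zhang \cite{WZ} obtained the exponent $\frac13$ for the Navier-Stokes equations. For the Boussinesq system with such walls, Zhang, Zhong and Zi \cite{ZZZ} proved stability at $(\frac13,\frac56)$ and discussed further improvements, and Chen, Jin, Li and Miao \cite{CJLM} reached $(\frac13,\frac23)$ on $\bbT\times I$.

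For non-slip walls, Chen, Li, Wei and Zhang \cite{CLWZ} obtained the exponent $\frac12$ for the Navier-Stokes equations; see \cite{BGMZ} for boundary driven instabilities of larger perturbations. Masmoudi, Zhai and Zhao \cite{MZZ} proved stability for \eqref{sys} when
\begin{equation}\label{MZZ}
\|u_{in}\|_{H^2}\le\e m^{\frac12},\qquad \|\jb{D_x}^{\frac16}\theta_{in}\|_{H^1}\le \e m^{\frac{11}{12}}.
\end{equation}
The exponent $\frac{11}{12}$ was lowered to $\frac56$ by Liang, Wu and Zhai \cite{LWZ} on $\bbR\times I$, with the norm $\|\jb{D_x}^{1/3}\theta_{in}\|_{H^1}$. Chen and Li \cite{CL} obtained $\frac56$ for a class of monotone shear flows in the periodic channel, with the norm $\|\jb{D_x}\theta_{in}\|_{L^2}$. To our knowledge, $(\frac12,\frac56)$ is the best pair available for non-slip walls.

Our first theorem gives the pair $(\frac12,\frac23)$ and allows any ratio between $\nu$ and $\mu$.

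\begin{theorem}\label{main}
There is $\nu_0\in(0,1]$ such that for every $s>\frac16$ there are $\e_0,C>0$, depending only on $s$, with the following property. Let $0<\nu\le\nu_0$, $0<\mu\le1$ and $0<\e\le\e_0$. Let $u_{in}\in H^2\cap H^1_0(\Omega)$ be divergence free, let $\theta_{in}\in H^1_0(\Omega)$, and assume
\begin{equation}\label{data}
\|u_{in}\|_{H^2}\le\e m^{\frac12},\qquad \|\jb{D_x}^s\theta_{in}\|_{H^1}\le\e m^{\frac12}M^{\frac16}.
\end{equation}
Then the global solution of \eqref{sys} satisfies
\begin{align}
\|u\|_{L^\infty_tL^\infty_{x,y}}+\|\pa_xu\|_{L^2_tL^2_{x,y}}&\le C\e m^{\frac12},\label{main-u}\\
\|(1-|y|)^{\frac12}\om\|_{L^\infty_tL^2_{x,y}}+\nu^{\frac14}\||D_x|^{\frac12}\om\|_{L^2_tL^2_{x,y}}&\le C\e m^{\frac12}M^{-\frac16},\label{main-w}\\
\|\jb{D_x}^{\frac13}\theta\|_{L^\infty_tL^2_{x,y}}+\mu^{\frac16}\||D_x|^{\frac23}\theta\|_{L^2_tL^2_{x,y}}&\le C\e m^{\frac12}M^{\frac16},\label{main-t}
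\end{align}
and $\|u(t)\|_{L^2}+\|\theta(t)\|_{L^2}\to0$ as $t\to\infty$.
\end{theorem}

The second theorem shows that the velocity bound fails for larger temperatures, however smooth they are.

\begin{theorem}\label{sharp}
Fix a real function $0\ne\chi\in C_c^\infty(I)$. There are $c,C>0$, depending only on $\chi$, with the following property. Let $0<\nu,\mu\le1$, $A>0$, $K\ge1$ and $K^4M\le c$. If the solution of \eqref{sys} with $u_{in}=0$ and $\theta_{in}=A\chi(y)\cos x$ satisfies
\[
\|u\|_{L^\infty_tL^\infty_{x,y}}+\|\pa_xu\|_{L^2_tL^2_{x,y}}\le Km^{\frac12},
\]
then $A\le CK^{\frac53}m^{\frac12}M^{\frac16}$.
\end{theorem}

\begin{remark}\label{variants}
We always have $m^{1/2}M^{1/6}\ge m^{2/3}$. Moreover, the assumption on $\theta_{in}$ in \eqref{data} can be replaced by any one of the following:
\begin{enumerate}
\item[(a)] $\|\jb{D_x}^{1/6}\theta_{in}\|_{H^1}\le\e m^{1/2}M^{1/6}(1+|\log m|)^{-1/2}$;
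\item[(b)] $\|\theta_{in}\|_{H^1}\le\e m^{8/15}M^{1/6}$;
\item[(c)] $\|\jb{D_x}^{s}\theta_{in}\|_{L^2}\le\e m^{2/3}M^{1/6}$ for some $s>\frac13$, without assuming $\theta_{in}\in H^1_0$.
\end{enumerate}
Condition (a) uses exactly the norm in \eqref{MZZ}. For $\nu=\mu$, condition (b) gives the exponent $\frac7{10}$ in $H^1$, and (c) contains the condition of \cite{CL} in the case of the Couette flow.
\end{remark}

\begin{remark}\label{growth}
The estimates of \cite{MZZ,CL} keep the weighted vorticity of size $\nu^{1/2}$. This is impossible beyond the exponent $\frac56$. Indeed, take $\nu=\mu$ small and the data of Theorem \ref{sharp} with $A\le\e\nu^{2/3}$, $\e$ small. Theorem \ref{general} below gives
\[
\big\|(1-|y|)^{\frac12}\big(\om+At\,e^{-\nu(t+t^3/3)}\chi(y)\sin(x-ty)\big)\big\|_{L^\infty_tL^2_{x,y}}\le CA\nu^{-\frac16}.
\]
Hence the weighted vorticity has size $A\nu^{-1/3}$ at $t=\nu^{-1/3}$. In particular the size $\nu^{1/3}$ in \eqref{main-w} is attained.
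\end{remark}

\begin{remark}
The optimality in Theorem \ref{sharp} refers to the estimate \eqref{main-u}. We do not claim that larger perturbations fail to return to the Couette flow eventually, and we do not improve the velocity exponent $\frac12$. As in \cite{MZZ}, inviscid damping and enhanced dissipation are expressed by time-integrated norms, without the exponential weights of \cite{CL}.
\end{remark}

The proof subtracts an explicit profile which carries the growth in Remark \ref{growth}. This follows the quasi-linear method of \cite{NZ,WZ}, and essentially the same profile is used for Navier-slip walls in \cite{ZZZ,CJLM}. The idea of exploiting the oscillation of the profile in the reaction term is from \cite{WZ}. The weight $|D_x|^{1/3}$ on the temperature appears in \cite{DWZ,LWZ,CL}, and the mode-by-mode scheme is that of \cite{CLWZ,MZZ}.

The main new step is Proposition \ref{prop-w}. It is a non-slip estimate, with no loss in $\nu$, for forces that are integrable in time along each sheared frequency. The reaction term is such a force. We solve on the whole line, estimate the resulting slip at the walls, and remove it by a damped Stokes layer. The second point is that the velocity of the profile is $O(m^{1/2})$, although its vorticity is much larger. The remainder, which contains all the boundary layers, can therefore be kept at the size $m^{1/2}$.

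Section \ref{sec-lin} contains the linear estimates. Section \ref{sec-non} proves Theorem \ref{main} and Remark \ref{variants}, and Section \ref{sec-opt} proves Theorem \ref{sharp}. Besides classical well-posedness, we quote two linear estimates, stated as Proposition \ref{CLWZ} and Lemma \ref{MZZlin}.

\section{Space-time estimates for the linearized system}\label{sec-lin}

In this section and the next, $0<\nu\le\nu_0$ and $0<\mu\le1$. We expand $f=\sum_kf_k(y)e^{ikx}$ and set
\[
\jb k=\max\{1,|k|\},\quad d=1-|y|,\quad \na_k=(ik,\pa_y),\quad \Delta_k=\pa_y^2-k^2,\quad \cL_\kappa=\pa_t+iky-\kappa\Delta_k .
\]
We write $\|\cdot\|$ for the norm of $L^2_y$, and $L^pL^q$ for $L^p(0,T;L^q_y)$. Implicit constants do not depend on $\nu,\mu,k$ or $T$. Forces can be extended by zero for $t>T$, so we take $T=\infty$ in the linear proofs.

The unitary Fourier transform in $y$ is denoted by $\widehat f$. Functions on $I$ are extended by zero unless another extension is specified. For $k\neq0$,
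\begin{equation}\label{GN}
\|f\|_{L^\infty}\lesssim|k|^{-\frac12}\|\na_kf\|\quad(f\in H^1(I)),\qquad
\|\widehat f\|_{L^1}\lesssim|k|^{-\frac12}\|\na_kf\|\quad(f\in H^1(\bbR)).
\end{equation}
For a function $F(t,y)$ and a mode $k\in\bbZ$, define
\[
F^\sharp(t,\eta)=\widehat F(t,\eta-kt),\qquad F^*(\eta)=\sup_t|F^\sharp(t,\eta)|,\qquad
\|F\|_{Y_k}=\Big\|\int_0^T|F^\sharp(t,\eta)|\,dt\Big\|_{L^2_\eta}.
\]
Minkowski's inequality gives $\|F\|_{Y_k}\le\|F\|_{L^1L^2}$. When we work with $\cL_\kappa$ and $k\ne0$, we use the scales
\begin{equation}\label{scales}
\la=(\kappa k^2)^{\frac13},\qquad \delta=(\kappa/|k|)^{\frac13},\qquad\text{so that}\qquad \la=|k|\delta,\quad\kappa=\la\delta^2 .
\end{equation}

\subsection{Space-time estimates on the whole line}

\begin{lemma}\label{line}
Let $k\ne0$ and $0<\kappa\le1$. Let $F,G\in L^2L^2$ vanish for $y\notin I$, and let $W$ solve $\cL_\kappa W=F+G$ on $\bbR$ with $W(0)=0$. Put $S=\|F\|_{Y_k}+\la^{-1/2}\|G\|_{L^2L^2}$. Then, with norms taken over $y\in\bbR$,
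\begin{align}
\|W^*\|_{L^2}+\la^{\frac12}\|W\|_{L^2L^2}+\kappa^{\frac12}\|\na_kW\|_{L^2L^2}&\lesssim S,\label{line1}\\
\kappa\|\Delta_kW\|_{L^2L^2}&\lesssim S+\|F+G\|_{L^2L^2},\label{line2}\\
|k|^{\frac12}\|W\|_{L^2_tL^1(\bbR\setminus I)}&\lesssim S.\label{line3}
\end{align}
The support assumption is needed only for \eqref{line3}.
\end{lemma}

\begin{proof}
With $p=k^2+(\eta-kt)^2$ we have $\pa_tW^\sharp+\kappa pW^\sharp=F^\sharp+G^\sharp$. Since
\[
\kappa\int_s^tp\,dt'\ge\tfrac1{12}\la^3(t-s)^3\ge\la(t-s)-2,
\]
it follows that
\[
|W^\sharp(t,\eta)|\lesssim\int_0^te^{-\la(t-s)}\big(|F^\sharp|+|G^\sharp|\big)(s,\eta)\,ds .
\]
Young's inequality in $t$, followed by integration in $\eta$, bounds the first two terms in \eqref{line1}. The energy identity then gives
\[
\kappa\|\na_kW\|_{L^2L^2}^2\le\|F\|_{Y_k}\|W^*\|_{L^2}+\|G\|_{L^2L^2}\|W\|_{L^2L^2}\lesssim S^2 .
\]
Next, $|\pa_tp|\le p$, and so
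\[
\tfrac\kappa2\pa_t\big(p|W^\sharp|^2\big)+\kappa^2p^2|W^\sharp|^2\le\kappa p|W^\sharp||F^\sharp+G^\sharp|+\tfrac\kappa2p|W^\sharp|^2 .
\]
Integrating and using \eqref{line1}, we get \eqref{line2}.

For \eqref{line3}, let $q=(\delta^2+\operatorname{dist}(y,I)^2)^{1/2}-\delta$ and $q_R=R\tanh(q/R)$ with $R\ge\delta$. Then $q_R=0$ on $I$, $|q_R'|\le1$ and $|q_R''|\lesssim\delta^{-1}$. By the support assumption,
\[
\cL_\kappa(q_RW)=-\kappa(2q_R'\pa_yW+q_R''W).
\]
By \eqref{line1} and \eqref{scales}, the right side is $O(\kappa^{1/2}S)$ in $L^2L^2$. Applying \eqref{line1} to $q_RW$ and letting $R\to\infty$, we obtain $\|(q+\delta)W\|_{L^2L^2}\lesssim\delta\la^{-1/2}S$. Since $\|(q+\delta)^{-1}\|_{L^2(\bbR\setminus I)}\lesssim\delta^{-1/2}$ and $\delta/\la=|k|^{-1}$, the Cauchy-Schwarz inequality gives \eqref{line3}.
\end{proof}

For the zero mode we work directly on $I$.

\begin{lemma}\label{zero}
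Let $\pa_tf-\kappa\pa_y^2f=F$ on $I$ and $f(0)=0$, with homogeneous Dirichlet or homogeneous Neumann conditions. Then
$\|f\|_{L^\infty L^2}+\kappa^{1/2}\|\pa_yf\|_{L^2L^2}\lesssim\|F\|_{Y_0}$.
\end{lemma}

\begin{proof}
We use the Plancherel-P\'olya argument. Let $J(\eta)=\int|\widehat F(t,\eta)|\,dt$, and fix $\chi\in C_c^\infty(\bbR)$ equal to $1$ on $I$. From $F=\chi F$ we get $J\lesssim|\widehat\chi|*J$, hence $J^2\lesssim|\widehat\chi|*J^2$. As $\widehat\chi$ decays rapidly,
\[
\sum_{n\in\bbZ}J(n\pi/2)^2\lesssim\|J\|_{L^2}^2=\|F\|_{Y_0}^2.
\]
For either boundary condition, the normalized eigenfunctions of $-\pa_y^2$ are combinations of $e^{\pm in\pi y/2}$ with bounded coefficients. Thus the coefficients $F^{(n)}$ of $F$ in this basis satisfy $\sum_n\|F^{(n)}\|_{L^1_t}^2\lesssim\|F\|_{Y_0}^2$. It remains to sum the scalar bounds
\[
\|f^{(n)}\|_{L^\infty_t}^2+\kappa(n\pi/2)^2\|f^{(n)}\|_{L^2_t}^2\le2\|F^{(n)}\|_{L^1_t}^2 .\qedhere
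\]
\end{proof}

\subsection{Space-time estimates for the vorticity equation}

Here $k\ne0$, and $\kappa=\nu$ in \eqref{scales}. For $w\in L^2(I)$, let $\bu[w]=(\pa_y\psi,-ik\psi)$, where $\Delta_k\psi=w$ and $\psi(\pm1)=0$. The integral kernel of $\bu$ is $O(e^{-|k||y-y'|})$, and therefore
\begin{equation}\label{BS}
\|\bu[w]\|_{L^\infty}+|k|^{\frac12}\|\bu[w]\|\lesssim\|w\|_{L^1},\qquad |k|^{\frac12}\|\bu[w]\|_{L^\infty}\lesssim\|w\|.
\end{equation}
The slip at the walls is given by
\[
\pm\pa_y\psi(\pm1)=\Gamma_\pm w:=\int_Iwh_\pm\,dy,\qquad h_\pm(y)=\frac{\sinh(|k|(1\pm y))}{\sinh(2|k|)} .
\]
Thus the non-slip condition reads $\Gamma w:=(\Gamma_+w,\Gamma_-w)=0$. We note that
\begin{equation}\label{four}
|\varphi|+|k|^{-1}|\varphi'|\lesssim e^{-|k|d/2}\qquad\text{for }\varphi\in\{h_\pm,\ k(1\mp y)h_\pm\}.
\end{equation}
With $\sigma_k=\min\{1,|k|d\}^{1/2}$, define
\begin{align*}
V_k[u]&=|k|\|u\|_{L^2L^2}+|k|^{\frac12}\|u\|_{L^\infty L^\infty},\\
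E_k[w]&=V_k[\bu[w]]+(\nu k^2)^{\frac14}\|w\|_{L^2L^2}+\|d^{\frac12}w\|_{L^\infty L^2}+\|1_{\{d\ge\sqrt\nu\}}\sigma_kw\|_{L^\infty L^2}.
\end{align*}

Suppose that $W$ is defined for $y\in\bbR$. Testing $\Delta_k\psi=W|_I$ with $\psi$ gives
\[
\|\bu[W(t)]\|^2\le\int_\bbR\frac{W^*(\eta)^2}{k^2+(\eta-kt)^2}\,d\eta,\qquad\text{while}\qquad\int_\bbR\frac{dt}{k^2+(\eta-kt)^2}=\frac\pi{k^2}.
\]
Together with \eqref{BS}, this yields the inviscid damping estimate
\begin{equation}\label{ID}
V_k[\bu[W]]\lesssim\|W^*\|_{L^2}.
\end{equation}

Solutions of the linear problems in this subsection belong to $C_tL^2\cap L^2_tH^1$ locally in time. In this class $w$ is determined by $\cL_\nu w$, $\Gamma w$ and $w(0)$, as one sees by testing the equation for a difference with its stream function.

\begin{proposition}[{\cite[Proposition 6.1]{CLWZ}; see also \cite[Proposition 2.1]{MZZ}}]\label{CLWZ}
There is $\nu_0\in(0,1]$ such that the following holds for $0<\nu\le\nu_0$. Let $\cL_\nu w=-ikf^1-\pa_yf^2$ and $\Gamma w=0$, where $f^1,f^2\in L^2L^2$, $w(0)=w_{in}\in H^1(I)$ and $\Gamma w_{in}=0$. Then the first three terms of $E_k[w]$ are bounded by $CS_0$, where
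\begin{equation}\label{S0}
S_0=\|w_{in}\|+|k|^{-1}\|\pa_yw_{in}\|+\nu^{-\frac14}|k|^{\frac12}\|f^1\|_{L^2L^2}+\nu^{-\frac12}\|f^2\|_{L^2L^2}.
\end{equation}
\end{proposition}

\begin{lemma}\label{weight}
Under the same assumptions, $E_k[w]\lesssim S_0$.
\end{lemma}

\begin{proof}
Let $\chi=\min\{1,\nu^{-1/4}|k|^{1/2}d\}$. It vanishes at the walls, and $\chi\ge\sigma_k$ where $d\ge\sqrt\nu$. Testing the equation with $\chi^2w$, we get
\[
\tfrac12\tfrac d{dt}\|\chi w\|^2+\nu\|\na_k(\chi w)\|^2\le\nu\|\chi'w\|^2+|k|\|f^1\|\|w\|+\|f^2\|\big(\|\pa_y(\chi w)\|+\|\chi'w\|\big).
\]
Since $\nu|\chi'|^2\le(\nu k^2)^{1/2}$, Young's inequality and Proposition \ref{CLWZ} give
\[
\|\chi w\|_{L^\infty L^2}^2\lesssim S_0^2+(\nu k^2)^{\frac12}\|w\|_{L^2L^2}^2\lesssim S_0^2.\qedhere
\]
\end{proof}

Next we allow a prescribed slip. Let $\cA_k$ be the Banach space of pairs $a=(a_+,a_-)$ of functions in $H^1(\bbR)$ which vanish for $t\le0$, with norm
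\[
\|a\|_{\cA_k}=|k|^{\frac12}\sum_\pm\big(\|a_\pm\|_{L^2_t}+\|(\pa_t\pm ik)a_\pm\|_{L^2_t}\big).
\]

\begin{lemma}\label{slip}
There is an absolute constant $c_0\in(0,1)$ with the following property. If $\nu k^2\le c_0$ and $a\in\cA_k$, then the problem $\cL_\nu w=0$, $\Gamma w=a$, $w(0)=0$ has a solution, and $E_k[w]\lesssim\|a\|_{\cA_k}$.
\end{lemma}

\begin{proof}
A tilde denotes the Fourier transform in $t$, with dual variable $\tau$. For $c\in\cA_k$ define $\mathcal Pc=w_++w_-$ by
\[
\widetilde w_\pm(\tau,y)=\widetilde c_\pm(\tau)\,\zeta_\pm e^{-\zeta_\pm(1\mp y)},\qquad \zeta_\pm=\nu^{-\frac12}\big(\la+i(\tau\pm k)\big)^{\frac12},
\]
with the principal square root. Since $\la\le1$,
\begin{equation}\label{zeta}
\operatorname{Re}\zeta_\pm\ge|\zeta_\pm|/\sqrt2,\qquad \delta^{-1}\le|\zeta_\pm|\le\nu^{-\frac12}(1+|\tau\pm k|)^{\frac12}.
\end{equation}
Consequently, for $0\le\alpha\le2$,
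\begin{equation}\label{layer}
\|\widetilde w_\pm(\tau)\|_{L^1_y}\lesssim|\widetilde c_\pm|,\qquad\|(1\mp y)^\alpha\widetilde w_\pm(\tau)\|\lesssim|\zeta_\pm|^{\frac12-\alpha}|\widetilde c_\pm| .
\end{equation}
These bounds and $\pa_y\widetilde w_\pm=\pm\zeta_\pm\widetilde w_\pm$ show that $w_\pm\in C_tL^2\cap L^2_tH^1$. For each $y\in I$, the multiplier $\zeta_\pm e^{-\zeta_\pm(1\mp y)}$ is bounded and holomorphic in $\operatorname{Im}\tau<0$. Hence $w_\pm=0$ for $t\le0$.

\smallskip
\noindent\textsl{Size of the layer.} For the $L^2_t$ norms in $E_k$ we use Plancherel's theorem, \eqref{BS}, \eqref{zeta} and \eqref{layer} with $\alpha=0$. For the $L^\infty_t$ norms we use Fourier inversion, \eqref{BS}, \eqref{layer} with $\alpha=\frac12$, and $d^{1/2}+\sigma_k\le2|k|^{1/2}(1\mp y)^{1/2}$. This gives
\[
E_k[w_\pm]\lesssim|k|^{\frac12}\Big(\|(1+|\tau\pm k|)^{\frac14}\widetilde c_\pm\|_{L^2_\tau}+\|\widetilde c_\pm\|_{L^1_\tau}\Big)\lesssim\|c\|_{\cA_k}.
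\]

\noindent\textsl{Error in the equation.} By construction $(\pa_t\pm ik+\la-\nu\pa_y^2)w_\pm=0$. Thus
\[
\cL_\nu w_\pm=\big(ik(y\mp1)-\la+\nu k^2\big)w_\pm=\pa_yf_\pm,\qquad f_\pm:=\int_{\mp1}^y\cL_\nu w_\pm\,dy' .
\]
Hardy's inequality gives $\|f_\pm\|\le2\|(1\mp y)\cL_\nu w_\pm\|$. Using \eqref{layer} with $\alpha=1,2$, and $\nu k^2\le\la$, we find
\begin{equation}\label{layer-err}
\nu^{-\frac12}\|f_\pm\|_{L^2L^2}\lesssim\nu^{-\frac12}\big(|k|\delta^{\frac32}+\la\delta^{\frac12}\big)\|c_\pm\|_{L^2_t}=2|k|^{\frac12}\|c_\pm\|_{L^2_t}.
\end{equation}

\noindent\textsl{Error in the slip.} An integration by parts gives
\[
\Big|\int_I\zeta_\pm e^{-\zeta_\pm(1\mp y)}h_\pm\,dy-1\Big|=\Big|\int_Ie^{-\zeta_\pm(1\mp y)}h_\pm'\,dy\Big|\lesssim|k|\delta=\la .
\]
If $c_0$ is small, then $\operatorname{Re}\zeta_\pm\ge2|k|$. Since $h_\mp\lesssim e^{-2|k|}|k|(1\mp y)e^{|k|(1\mp y)}$, we also have
\[
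\Big|\int_I\zeta_\pm e^{-\zeta_\pm(1\mp y)}h_\mp\,dy\Big|\lesssim\la e^{-2|k|}.
\]
The weights $1+|\tau+k|$ and $1+|\tau-k|$ differ by a factor of at most $3|k|$. Hence $\Gamma\mathcal P-\mathrm{Id}$ maps $\cA_k$ to itself with norm $O(\la)$. We fix $c_0$ so that this norm is at most $\frac12$.

Take $c=(\Gamma\mathcal P)^{-1}a$. Let $w'$ solve $\cL_\nu w'=\pa_y(f_++f_-)$ with $\Gamma w'=0$ and $w'(0)=0$. Then $w=\mathcal Pc-w'$ is the required solution, and $E_k[w']\lesssim\|a\|_{\cA_k}$ by Lemma \ref{weight} and \eqref{layer-err}.
\end{proof}

\begin{proposition}\label{prop-w}
Let $w_{in},f^1,f^2$ and $S_0$ be as in Proposition \ref{CLWZ}. Let $a\in\cA_k$, with $a=0$ if $\nu k^2>c_0$. If
\[
\cL_\nu w=F+G-ikf^1-\pa_yf^2,\qquad\Gamma w=a,\qquad w(0)=w_{in},
\]
then
\[
E_k[w]\lesssim S_0+\|a\|_{\cA_k}+\|F\|_{Y_k}+\|F\|_{L^2L^2}+(\nu k^2)^{-\frac16}\|G\|_{L^2L^2}.
\]
\end{proposition}

\begin{proof}
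If $\nu k^2>c_0$, we include $F+G$ in $-ikf^1$. This adds at most $(\nu k^2)^{-1/4}\|F+G\|_{L^2L^2}$ to $S_0$, and Lemma \ref{weight} gives the result.

Let $\nu k^2\le c_0$, and take $W$ and $S$ from Lemma \ref{line}. By \eqref{line1}, \eqref{ID} and $(\nu k^2)^{1/4}\le\la^{1/2}$, we have $E_k[W]\lesssim S$. We claim that
\begin{equation}\label{slipW}
\|\Gamma W\|_{\cA_k}\lesssim S+\|F\|_{L^2L^2}.
\end{equation}
Let $\varphi$ be one of the functions in \eqref{four}. Extend it by $\varphi(\pm1)e^{-|k|(|y|-1)}$ for $\pm y>1$. By \eqref{GN} and \eqref{four}, the extension satisfies $\|\varphi\|_{L^\infty}+\|\widehat\varphi\|_{L^1}\lesssim1$. Moreover,
\[
\Big|\int_IW\varphi\,dy\Big|\le\Big|\int_\bbR W\varphi\,dy\Big|+C\|W\|_{L^1(\bbR\setminus I)}\le(W^**|\widehat\varphi|)(kt)+C\|W\|_{L^1(\bbR\setminus I)} .
\]
By Young's inequality, \eqref{line1} and \eqref{line3}, the $L^2_t$ norm of the right side is $O(|k|^{-1/2}S)$. This bounds $\Gamma_\pm W$, and also the first term on the right of
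\[
(\pa_t\pm ik)\Gamma_\pm W=\pm i\int_IW\,k(1\mp y)h_\pm\,dy+\int_I(\nu\Delta_kW+F+G)h_\pm\,dy .
\]
For the second term we use \eqref{line2}, $\|h_\pm\|\lesssim|k|^{-1/2}$ and $\|G\|_{L^2L^2}\le S$. This proves \eqref{slipW}.

Finally, $w-W|_I$ is the sum of the solution in Lemma \ref{weight} and the solution in Lemma \ref{slip} with slip $a-\Gamma W$. The proposition follows.
\end{proof}

\subsection{Space-time estimates for the temperature equation}

Now $\kappa=\mu$ in \eqref{scales}. For $k\in\bbZ$ we set
\[
\beta_k=\max\{(\mu k^2)^{\frac16},(\mu k^2)^{\frac12}\},\qquad
\|\vth\|_{Z_k}=\|\vth\|_{L^\infty L^2}+\beta_k\|\vth\|_{L^2L^2}+\mu^{\frac12}\|\na_k\vth\|_{L^2L^2}.
\]
Note that $\beta_k\ge(\mu k^2)^\alpha$ for every $\alpha\in[\frac16,\frac12]$.

\begin{lemma}[{\cite[Proposition 2.6]{MZZ}}]\label{MZZlin}
If $k\ne0$, $\cL_\mu\vth=G+\pa_yf$ and $\vth(t,\pm1)=0$, then
\[
\|\vth\|_{L^\infty L^2}+(\mu k^2)^{\frac16}\|\vth\|_{L^2L^2}\lesssim\|\vth(0)\|+(\mu k^2)^{-\frac16}\|G\|_{L^2L^2}+\mu^{-\frac12}\|f\|_{L^2L^2}.
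\]
\end{lemma}

\begin{proposition}\label{prop-t}
Let $k\in\bbZ$, $\cL_\mu\vth=F+G+\pa_yf$ and $\vth(t,\pm1)=0$, where $G$ is absent if $k=0$. Then
\[
\|\vth\|_{Z_k}\lesssim\|\vth(0)\|+\|F\|_{Y_k}+\beta_k^{-1}\|G\|_{L^2L^2}+\mu^{-\frac12}\|f\|_{L^2L^2}.
\]
\end{proposition}

\begin{proof}
Suppose first that $F=0$. The energy inequality
\[
\tfrac12\tfrac d{dt}\|\vth\|^2+\mu\|\na_k\vth\|^2\le\|G\|\|\vth\|+\|f\|\|\pa_y\vth\|
\]
gives the result when $k=0$ or $\mu k^2\ge1$. Combined with Lemma \ref{MZZlin}, it gives the result when $0<\mu k^2<1$.

By linearity it remains to treat $F$ alone, with zero initial value. For $k=0$ this is Lemma \ref{zero}. For $k\ne0$, let $W$ be the whole-line solution with force $F$. Fix a smooth $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$, and define on $I$
\[
W_\pm(t,y)=W(t,\pm2-y),\qquad W_D=W-\sum_\pm\chi\Big(\frac{1\mp y}\delta\Big)W_\pm .
\]
Since $\delta\le1$, $W_D$ vanishes at both walls. Since $F$ vanishes outside $I$, we have $\cL_\mu W_\pm=2ik(y\mp1)W_\pm$ on $I$. By \eqref{line1} and \eqref{scales}, $\|W_D\|_{Z_k}\lesssim\|F\|_{Y_k}$ and
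\[
\|\cL_\mu W_D-F\|_{L^2L^2}\lesssim(|k|\delta+\mu\delta^{-2})\|W\|_{L^2L^2(\bbR)}+\mu\delta^{-1}\|\pa_yW\|_{L^2L^2(\bbR)}\lesssim\la^{\frac12}\|F\|_{Y_k}.
\]
As $\la^{1/2}\le\beta_k$, the first case applies to $\vth-W_D$ and finishes the proof.
\end{proof}

\subsection{Space-time estimates for the coupled system}\label{sec-profile}

Let $\phi\in H^1_0(\Omega)$ satisfy $\phi_k=0$ for $mk^2>1$. Let $(\om^L,\theta^L)$ be the linearized solution with zero initial velocity and initial temperature $\phi$. That is,
\[
\cL_\mu\theta^L_k=0,\qquad\theta^L_k(t,\pm1)=0,\qquad\theta_k^L(0)=\phi_k,
\]
$\om^L_0=0$, and for $k\ne0$,
\[
\cL_\nu\om^L_k=ik\theta^L_k,\qquad\Gamma\om^L_k=0,\qquad\om_k^L(0)=0 .
\]
We define the profile $(\om^a,\theta^a)$ by $\om^a_0=0$, $\theta^a_0=\theta^L_0$ and, for $k\ne0$,
\[
\theta^a_k=g_k(t)e^{-ikty}\phi_k(y),\qquad\om^a_k=b_k(t)e^{-ikty}\phi_k(y),\qquad g_k(t)=e^{-\mu k^2(t+t^3/3)} .
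\]
Here $b_k=0$ if $\nu k^2>c_0$. Otherwise
\[
b_k(t)=ik\int_0^te^{-\nu k^2(t-s+(t^3-s^3)/3)}g_k(s)\,ds,\qquad\text{so that}\qquad b_k'+\nu k^2(1+t^2)b_k=ikg_k .
\]
From $g_k\le1$ and $t^3-s^3\ge t^2(t-s)$ we get
\begin{equation}\label{b1}
|b_k|\le|k|\min\Big\{t,\frac3{\nu k^2(1+t^2)}\Big\},\qquad|b_k'|\le4|k| .
\end{equation}
The quantity $\nu(t^3-s^3)+\mu s^3$ is at least $mt^3$, and also at least $\nu(t-s)^3+\mu s^3$. Averaging these two lower bounds gives
\begin{equation}\label{b2}
|b_k|\lesssim|k|(Mk^2)^{-\frac13}e^{-mk^2t^3/6}.
\end{equation}
For a function $c(t)$ put $[c]=\|(1+t)c\|_{L^\infty}+\|c\|_{L^1}$. For $0<mk^2\le1$ we then have
\begin{equation}\label{brackets}
[g_k]\lesssim m^{-\frac13}|k|^{-\frac23},\qquad[b_k]\lesssim(mM)^{-\frac13}|k|^{-\frac13}.
\end{equation}

\begin{proposition}\label{prop-lin}
Let $r=\theta^L-\theta^a$ and $z=\om^L-\om^a$. Then $r_0=z_0=0$, and for $k\ne0$,
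\begin{align}
(|k|/\mu)^{\frac13}\|r_k\|_{Z_k}+|k|\|r_k\|_{L^1L^2}+|k|\|r_k\|_{L^2L^2}&\lesssim\|\phi_k'\|,\label{r}\\
E_k[z_k]&\lesssim\|\na_k\phi_k\|,\label{z}\\
V_k[\bu[\om^a_k]]&\lesssim M^{-\frac16}\|\na_k\phi_k\|.\label{Ua}
\end{align}
\end{proposition}

\begin{proof}
We omit the index $k$ on the functions. A direct computation gives
\[
\cL_\kappa\big(ce^{-ikty}\phi\big)=\big(c'+\kappa k^2(1+t^2)c\big)e^{-ikty}\phi-R_\kappa[c],
\]
where
\begin{equation}\label{R}
R_\kappa[c]=\pa_y\big(\kappa ce^{-ikty}\phi'\big)-i\kappa kt\,c\,e^{-ikty}\phi' .
\end{equation}

\noindent\textsl{Proof of \eqref{r}.} Take $\kappa=\mu$ in \eqref{scales}. We have $\cL_\mu r=R_\mu[g]$ with zero initial and boundary values. For $n=0,1$,
\[
\mu^{\frac12}\|t^ng\|_{L^2}+\mu|k|\|t^{n+1}g\|_{L^1}\lesssim\la^{-n}\delta .
\]
Proposition \ref{prop-t}, with the two terms of \eqref{R} as $\pa_yf$ and $F$, gives $\|r\|_{Z_k}\lesssim\delta\|\phi'\|$. This bounds the first term in \eqref{r}. It also bounds the third, because $\beta_k\ge\la=|k|\delta$. Applying the same proposition to $\cL_\mu(tr)=r+tR_\mu[g]$, with $G=r$, we get $\|tr\|_{Z_k}\lesssim\la^{-1}\delta\|\phi'\|$. Hence
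\[
\|r\|_{L^1L^2}\le\la^{-\frac12}\|(1+\la t)r\|_{L^2L^2}\lesssim\la^{-1}\delta\|\phi'\|=|k|^{-1}\|\phi'\| .
\]

\noindent\textsl{Proof of \eqref{z}.} Now take $\kappa=\nu$. Suppose first that $\nu k^2\le c_0$. Then
\[
\cL_\nu z=ikr+R_\nu[b],\qquad\Gamma z=-\Gamma\om^a,\qquad z(0)=0 .
\]
We apply Proposition \ref{prop-w} with $F=ikr$, which is controlled by \eqref{r}. The two terms of $R_\nu[b]$ are taken as $-\pa_yf^2$ and $G$. By \eqref{b1},
\begin{equation}\label{b3}
\|b\|_{L^2}\lesssim|k|\la^{-\frac32}=\nu^{-\frac12},\qquad\|tb\|_{L^2}\lesssim|k|\la^{-\frac52}.
\end{equation}
Their contribution is therefore $\big(\nu^{1/2}\|b\|_{L^2}+\la^{-1/2}\nu|k|\|tb\|_{L^2}\big)\|\phi'\|\lesssim\|\phi'\|$.

To estimate the slip, let $J_\varphi(t)=\int_Ie^{-ikty}\phi\varphi\,dy$ for $\varphi$ as in \eqref{four}. Since $\phi\varphi\in H^1_0(I)$, Plancherel's theorem gives
\[
|k|^{\frac32}\|(1+t)J_\varphi\|_{L^2_t}\lesssim\|\na_k(\phi\varphi)\|\lesssim\|\na_k\phi\| .
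\]
We have $\Gamma_\pm\om^a=bJ_{h_\pm}$ and $(\pa_t\pm ik)\Gamma_\pm\om^a=b'J_{h_\pm}\pm ibJ_{k(1\mp y)h_\pm}$. Since $b(0)=0$ and $|b|+|b'|\le4|k|(1+t)$, it follows that $\|\Gamma\om^a\|_{\cA_k}\lesssim\|\na_k\phi\|$. This proves \eqref{z} in the first case.

If $\nu k^2>c_0$, then $\cL_\nu z=ikr+ik\theta^a$ and $\Gamma z=0$. Let $\Delta_k\Psi=\theta^a$ with $\Psi(\pm1)=0$. Then $ik\theta^a=-ikf^1-\pa_yf^2$, where $f^1=k^2\Psi$ and $f^2=-ik\pa_y\Psi$. Since $(\theta^a)^*\le|\widehat\phi|$, \eqref{ID} gives $\|(f^1,f^2)\|_{L^2L^2}\lesssim\|\phi\|$. In this range $\nu^{-1/4}|k|^{1/2}+\nu^{-1/2}\lesssim|k|$. Thus Proposition \ref{prop-w} gives \eqref{z} again.

\smallskip
\noindent\textsl{Proof of \eqref{Ua}.} With $f=e^{-ikty}\phi$ we write
\[
\om^a=\frac b{ikt}\big(e^{-ikty}\phi'-\pa_yf\big).
\]
By \eqref{b1} and \eqref{b2}, $|b/(kt)|\lesssim\min\{1,M^{-1/3}t^{-1}\}$. This factor is bounded, and its $L^2_t$ norm is $O(M^{-1/6})$. By \eqref{ID}, the term containing $\phi'$ contributes $O(\|\phi'\|)$.

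Let $U=\bu[\pa_yf]=(\pa_y\psi,-ik\psi)$. Testing $\Delta_k\psi=\pa_yf$ with $\psi$ gives $\|U\|\le\|\phi\|$. Moreover, $\pa_y(U-(f,0))=(k^2\psi,-ik\pa_y\psi)$ has norm $|k|\|U\|$. Applying \eqref{GN} to $U-(f,0)$ and to $\phi$, we obtain, uniformly in $t$,
\[
|k|\|U\|+|k|^{\frac12}\|U\|_{L^\infty}\lesssim\|\na_k\phi\| .
\]
Multiplying by $|b/(kt)|$ and taking the time norms proves \eqref{Ua}.
\end{proof}

\section{Nonlinear stability}\label{sec-non}

We prove a more general form of Theorem \ref{main}. Let $u_{in}\in H^2\cap H^1_0$ be divergence free, and let
\[
\theta_{in}=\phi+\vth_{in},
\]
where $\phi$ is as in Section \ref{sec-profile} and $\vth_{in}\in L^2(\Omega)$. By the classical two-dimensional theory (the arguments of \cite[Chapter III]{Temam}), \eqref{sys} has a unique global solution. On bounded time intervals it satisfies
\begin{equation}\label{reg}
u\in C_tH^1\cap L^\infty_tH^2,\qquad\theta\in C_tL^2\cap L^2_tH^1_0 .
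\end{equation}
We decompose it as
\[
\om=\om^a+w,\qquad\theta=\theta^L+\vth=\theta^a+r+\vth .
\]
On a time interval $(0,T)$, put $E_k=E_k[w_k]$ and $V_k=V_k[u_k]$ for $k\ne0$, and
\[
E_0=\|w_0\|_{L^\infty L^2}+\nu^{\frac12}\|\pa_yw_0\|_{L^2L^2},\qquad V_0=\|u_0\|_{L^\infty L^\infty}.
\]
Thus $E_k$ measures only the remainder, while $V_k$ measures the full velocity. For all $k\in\bbZ$ set
\begin{gather*}
\varpi_k=(\nu\mu)^{-\frac16}\jb k^{\frac13},\qquad H_k=\varpi_k\|\vth_k\|_{Z_k},\qquad P_k=M^{-\frac16}\jb k^{\frac16}\|\na_k\phi_k\|,\\
X_k=E_k+H_k+P_k,\qquad\cD_k=\|\om_{in,k}\|+\jb k^{-1}\|\pa_y\om_{in,k}\|+P_k+\varpi_k\|\vth_{in,k}\| .
\end{gather*}
We sum over $k$ in the dyadic norm
\[
\|a\|_B=\sum_{n\ge0}\Big(\sum_{2^n\le\jb k<2^{n+1}}|a_k|^2\Big)^{\frac12}.
\]
For every $\alpha>0$ it satisfies
\begin{equation}\label{B}
\|a\|_{\ell^2}+\sum_k\jb k^{-\frac12}|a_k|\lesssim\|a\|_B\le C_\alpha\|\jb k^\alpha a\|_{\ell^2}.
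\end{equation}

\begin{theorem}\label{general}
There are absolute constants $\e_1,C>0$ such that, if $\|\cD\|_B\le\e_1m^{1/2}$, then $\|X\|_B\le C\|\cD\|_B$ for $T=\infty$. Moreover, the conclusions of Theorem \ref{main} hold with $\e=m^{-1/2}\|\cD\|_B$.
\end{theorem}

From now on $k=l+j$, where $l$ is the mode of the transporting velocity. We write
\[
\gamma_{l,j}=\min\{\jb l,\jb j\}^{-\frac12},\qquad Q(a,b)_k=\sum_{l+j=k}\gamma_{l,j}a_lb_j .
\]
Considering the cases $\jb l\le\jb j$ and $\jb l>\jb j$, we see that
\begin{equation}\label{gamma}
\jb k^\alpha\jb j^{-\alpha}\jb l^{-\frac12}\lesssim\gamma_{l,j}\qquad(0\le\alpha\le\tfrac12).
\end{equation}

\begin{lemma}\label{conv}
We have $\|Q(a,b)\|_B\lesssim\|a\|_B\|b\|_B$.
\end{lemma}

\begin{proof}
By the triangle inequality and symmetry, we may assume that $a$ and $b$ are supported in single dyadic blocks, with indices $p\le q$. If $q\ge p+3$, then $Q(a,b)$ meets at most three blocks, and
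\[
\|Q(a,b)\|_{\ell^2}\le2^{-p/2}\|a\|_{\ell^1}\|b\|_{\ell^2}\lesssim\|a\|_{\ell^2}\|b\|_{\ell^2}.
\]
Otherwise $Q(a,b)$ is supported in $|k|\le2^{p+4}$ and is bounded by $2^{-p/2}\|a\|_{\ell^2}\|b\|_{\ell^2}$. The indicator of this set has $B$ norm $O(2^{p/2})$.
\end{proof}

Incompressibility gives $u_0^2=0$ and $\pa_yu^2_l=-ilu^1_l$. Let $l\ne0$. Integrating from the nearest wall, and using \eqref{GN} where $|l|d\ge1$, we get $|u^2_l|\lesssim|l|^{1/2}\sigma_l\|u_l\|$ and $|u^2_l|\le\sigma_l\|u_l\|_{L^\infty}$. Hence
\begin{equation}\label{u2}
\|u^2_l/\sigma_l\|_{L^2L^\infty}+\|u^2_l/\sigma_l\|_{L^\infty L^\infty}\lesssim|l|^{-\frac12}V_l .
\end{equation}

The next lemma treats the reaction term. Its main part carries a factor $t$, and the $Y_k$ norm allows us to take this factor in $L^\infty_t$ instead of $L^2_t$.

\begin{lemma}\label{reaction}
Let $j\ne0$, $l\in\bbZ$ and $\Phi=c(t)e^{-ijty}\phi_j(y)$. Then
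\[
\|u_l\cdot\na_j\Phi\|_{Y_k}+\|u_l\cdot\na_j\Phi\|_{L^2L^2}\lesssim\jb l^{-\frac12}V_l\,|j|^{\frac12}[c]\,\|\na_j\phi_j\| .
\]
\end{lemma}

\begin{proof}
We have
\[
u_l\cdot\na_j\Phi=ce^{-ijty}\big(iju^1_l\phi_j+u^2_l\phi_j'\big)-ijt\,c\,e^{-ijty}\phi_ju^2_l=:N_1+N_2 .
\]
Note that $\|c\|_{L^p}\le[c]$ for $1\le p\le\infty$. If $l=0$, only the term with $u^1_0$ remains, and its norms in $L^1L^2$ and $L^2L^2$ are at most $[c]V_0|j|\|\phi_j\|$.

Let $l\ne0$. Then
\[
\|N_1\|_{L^1L^2}+\|N_1\|_{L^2L^2}+\|N_2\|_{L^2L^2}\lesssim[c]\big(|j|\|\phi_j\|_{L^\infty}\|u_l\|_{L^2L^2}+\|\phi_j'\|\|u^2_l\|_{L^2L^\infty}\big),
\]
which has the required bound by \eqref{GN} and \eqref{u2}. It remains to estimate $N_2$ in $Y_k$. Since $k-j=l$,
\[
|\widehat N_2(t,\eta-kt)|\le|j|[c]\int_\bbR|\widehat\phi_j(\xi)|\,|\widehat{u^2_l}(t,\eta-\xi-lt)|\,d\xi .
\]
Thus $\|N_2\|_{Y_k}\le|j|[c]\|\widehat\phi_j\|_{L^1}\|u^2_l\|_{Y_l}$. The zero extensions of $\phi_j$ and $u^2_l(t)$ lie in $H^1(\bbR)$. The Cauchy-Schwarz inequality in $t$, with the weight $l^2+(\eta-lt)^2$, gives
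\[
\|u^2_l\|_{Y_l}^2\le\frac\pi{l^2}\|\na_lu^2_l\|_{L^2L^2}^2=\pi\|u_l\|_{L^2L^2}^2\le\frac\pi{l^2}V_l^2 .
\]
We conclude by \eqref{GN}.
\end{proof}

\begin{proposition}\label{EH}
For every $k\in\bbZ$,
\begin{align}
V_k&\lesssim E_k+P_k,\label{Vk}\\
E_k&\lesssim\cD_k+H_k+m^{-\frac12}Q(V,E+P)_k,\label{Ek}\\
H_k&\lesssim\cD_k+m^{-\frac12}Q(V,H+P)_k.\label{Hk}
\end{align}
\end{proposition}

\begin{proof}
\textsl{Proof of \eqref{Vk}.} For $k\ne0$ we have $u_k=\bu[w_k]+\bu[\om^a_k]$, and we apply \eqref{Ua}. For $k=0$ we use $\pa_yu^1_0=w_0$ and $u_0^1(\pm1)=0$.

\smallskip
\noindent\textsl{Proof of \eqref{Ek}.} We first estimate the terms of
\[
(u\cdot\na\om)_k=\sum_{l+j=k}u_l\cdot\na_j(\om^a_j+w_j).
\]
Lemma \ref{reaction} and \eqref{brackets} give
\begin{equation}\label{n1}
\|u_l\cdot\na_j\om^a_j\|_{Y_k}+\|u_l\cdot\na_j\om^a_j\|_{L^2L^2}\lesssim m^{-\frac13}M^{-\frac16}\jb l^{-\frac12}V_lP_j\le m^{-\frac12}\gamma_{l,j}V_lP_j .
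\end{equation}
For $j\ne0$ we write $u_l\cdot\na_jw_j=iku^1_lw_j+\pa_y(u^2_lw_j)$. By \eqref{gamma} with $\alpha=\frac12$,
\begin{equation}\label{n2}
\nu^{-\frac14}|k|^{\frac12}\|u^1_lw_j\|_{L^2L^2}\le\nu^{-\frac14}|k|^{\frac12}\|u_l\|_{L^\infty L^\infty}\|w_j\|_{L^2L^2}\lesssim\nu^{-\frac12}\gamma_{l,j}V_lE_j .
\end{equation}
For $l,j\ne0$ we have
\[
|l|^{-\frac12}\sigma_l=\min\{|l|^{-1},d\}^{\frac12}\le\gamma_{l,j}\sigma_j,
\]
and $\sigma_j\le(\nu j^2)^{1/4}$ where $d<\sqrt\nu$. Therefore \eqref{u2} gives
\begin{equation}\label{n3}
\begin{aligned}
\|u^2_lw_j\|_{L^2L^2}&\lesssim\gamma_{l,j}V_l\big(\|1_{\{d\ge\sqrt\nu\}}\sigma_jw_j\|_{L^\infty L^2}+(\nu j^2)^{\frac14}\|w_j\|_{L^2L^2}\big)\\
&\le\gamma_{l,j}V_lE_j .
\end{aligned}
\end{equation}
For $j=0$ the term is $u^2_k\pa_yw_0$. Here $\gamma_{k,0}=1$, and \eqref{u2} gives
\begin{equation}\label{n4}
\|u^2_k\pa_yw_0\|_{L^1L^2}+\|u^2_k\pa_yw_0\|_{L^2L^2}\lesssim\nu^{-\frac12}V_kE_0 .
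\end{equation}

Let $k\ne0$. The function $w_k-z_k=\om_k-\om^L_k$ has initial value $\om_{in,k}$ and satisfies
\[
\cL_\nu(w_k-z_k)=ik\vth_k-(u\cdot\na\om)_k,\qquad\Gamma(w_k-z_k)=0 .
\]
We apply Proposition \ref{prop-w}. The terms in \eqref{n1} and \eqref{n4} go into $F$, those in \eqref{n2} into $f^1$, and those in \eqref{n3} into $f^2$. We take $G=ik\vth_k$, for which
\[
(\nu k^2)^{-\frac16}\|G\|_{L^2L^2}\le(\nu k^2)^{-\frac16}|k|(\mu k^2)^{-\frac16}\|\vth_k\|_{Z_k}=H_k .
\]
Since $E_k[z_k]\lesssim P_k$ by \eqref{z}, we obtain \eqref{Ek}.

For $k=0$, the mean velocity solves $\pa_tu^1_0-\nu\pa_y^2u^1_0=-(u^2\om)_0$, and $u$ vanishes at the walls. Hence $w_0=\pa_yu_0^1$ solves
\[
\pa_tw_0-\nu\pa_y^2w_0=-(u\cdot\na\om^a)_0-\pa_y(u^2w)_0,\qquad\pa_yw_0(t,\pm1)=0 .
\]
We treat the first force by Lemma \ref{zero}. For the second force and the initial value we use the energy estimate, noting that $(u^2w)_0$ vanishes at the walls. This gives
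\[
E_0\lesssim\|\om_{in,0}\|+\|(u\cdot\na\om^a)_0\|_{Y_0}+\nu^{-\frac12}\|(u^2w)_0\|_{L^2L^2}.
\]
Now \eqref{Ek} follows from \eqref{n1} and \eqref{n3}.

\smallskip
\noindent\textsl{Proof of \eqref{Hk}.} Put $\xi=r+\vth$. Then
\[
\cL_\mu\vth_k=-\sum_{l+j=k}u_l\cdot\na_j(\theta^a_j+\xi_j),\qquad\vth_k(t,\pm1)=0,\qquad\vth_k(0)=\vth_{in,k}.
\]
We apply Proposition \ref{prop-t} and multiply by $\varpi_k$. Recall that $\nu\mu=mM$. For $j\ne0$, Lemma \ref{reaction}, \eqref{brackets} and \eqref{gamma} give
\[
\varpi_k\|u_l\cdot\na_j\theta^a_j\|_{Y_k}\lesssim m^{-\frac12}\jb k^{\frac13}|j|^{-\frac13}\jb l^{-\frac12}V_lP_j\lesssim m^{-\frac12}\gamma_{l,j}V_lP_j .
\]
The term with $\theta_0^a$ occurs only for $k\ne0$, and we put it into $G$. The Dirichlet heat flow satisfies $\|\pa_y\theta^a_0(t)\|\le\|\phi_0'\|$, so
\[
\varpi_k\beta_k^{-1}\|u^2_k\pa_y\theta^a_0\|_{L^2L^2}\lesssim(\nu\mu)^{-\frac16}\mu^{-\frac16}V_k\|\phi_0'\|\le m^{-\frac13}V_kP_0 .
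\]

It remains to treat $u_l\cdot\na_j\xi_j=u^2_l\pa_y\xi_j+iju^1_l\xi_j$. By \eqref{u2},
\[
\|u^2_l\pa_y\xi_j\|_{L^1L^2}\lesssim\mu^{-\frac12}\jb l^{-\frac12}V_l\|\xi_j\|_{Z_j}.
\]
If $0<|j|\le2|l|$, then by \eqref{GN},
\[
\|ju^1_l\xi_j\|_{L^1L^2}\lesssim|j|^{\frac12}\|u_l\|_{L^2L^2}\|\na_j\xi_j\|_{L^2L^2}\lesssim\mu^{-\frac12}\jb l^{-\frac12}V_l\|\xi_j\|_{Z_j}.
\]
These two terms go into $F$. If $|j|>2|l|$, then $|k|\ge|j|/2>0$ and $\beta_k\beta_j\ge\mu^{1/2}|kj|^{1/2}\gtrsim\mu^{1/2}|j|$. We put this term into $G$:
\[
\beta_k^{-1}\|ju^1_l\xi_j\|_{L^2L^2}\le\frac{|j|}{\beta_k\beta_j}\|u_l\|_{L^\infty L^\infty}\|\xi_j\|_{Z_j}\lesssim\mu^{-\frac12}\jb l^{-\frac12}V_l\|\xi_j\|_{Z_j}.
\]
By \eqref{gamma}, $\varpi_k\jb l^{-1/2}\lesssim\gamma_{l,j}\varpi_j$. By \eqref{r},
\[
\mu^{-\frac12}\varpi_j\|\xi_j\|_{Z_j}\lesssim\mu^{-\frac12}H_j+\mu^{-\frac16}(\nu\mu)^{-\frac16}\|\phi_j'\|\le m^{-\frac12}(H_j+P_j).
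\]
Summing over $l+j=k$ proves \eqref{Hk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We insert \eqref{Hk} into \eqref{Ek} and use \eqref{Vk}. This gives
\begin{equation}\label{Xk}
X_k\le C\cD_k+Cm^{-\frac12}Q(X,X)_k .
\end{equation}
By Lemma \ref{conv}, for every $T$,
\begin{equation}\label{boot}
\|X(T)\|_B\le C_1\|\cD\|_B+C_1m^{-\frac12}\|X(T)\|_B^2 .
\end{equation}

We check that $\|X(T)\|_B$ is finite for $T<\infty$; in this check constants may depend on $\nu,\mu,T$ and the solution. The profile has finitely many modes, and \eqref{reg} gives $\om\in L^\infty_tH^1$. For large $|k|$ we therefore have $E_k\lesssim|k|^{-1}+|k|^{1/2}\|\om_k\|_{L^2L^2}$, which belongs to $B$. Also $u\cdot\na\theta\in L^2_tL^2_{x,y}$, and Proposition \ref{prop-t} gives $H_k\lesssim\cD_k+|k|^{-2/3}\|(u\cdot\na\theta)_k\|_{L^2L^2}$ for $k\neq0$. This belongs to $B$ as well.

Each $X_k(T)$ is continuous and nondecreasing in $T$, so $\|X(T)\|_B$ is continuous by dominated convergence. By \eqref{BS}, its limit as $T\to0$ is at most $C_1\|\cD\|_B$, after increasing the absolute constant $C_1$. If $4C_1^2\e_1<1$, then \eqref{boot} and continuity give $\|X(T)\|_B\le2C_1\|\cD\|_B$ for all $T$, and hence for $T=\infty$.

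The estimate \eqref{main-u} now follows from \eqref{Vk} and \eqref{B}. Next, $\|b_k\|_{L^2}\lesssim\nu^{-1/6}M^{-1/3}$: this is \eqref{b3} if $\nu=M$, and it follows from \eqref{b2} if $\nu=m$. Together with \eqref{b2}, this gives
\[
\|\om^a_k\|_{L^\infty L^2}+(\nu k^2)^{\frac14}\|\om^a_k\|_{L^2L^2}\lesssim M^{-\frac13}|k|^{\frac12}\|\phi_k\|\le M^{-\frac16}P_k .
\]
Adding the bound for $w$ proves \eqref{main-w}. For the temperature, the formula for $\theta^a$, \eqref{r} and the definition of $H_k$ give
\[
\jb k^{\frac13}\big(\|\theta_k\|_{L^\infty L^2}+(\mu k^2)^{\frac16}\|\theta_k\|_{L^2L^2}\big)\lesssim\|\na_k\phi_k\|+(\nu\mu)^{\frac16}H_k\le M^{\frac16}X_k,
\]
which proves \eqref{main-t}.

Finally, the energy identity and Poincar\'e's inequality give $\|\theta(t)\|_{L^2}\le e^{-\mu t}\|\theta_{in}\|_{L^2}$. Since $u^2$ has zero mean in $x$,
\begin{equation}\label{energy}
\tfrac12\tfrac d{dt}\|u\|_{L^2}^2+\nu\|\na u\|_{L^2}^2=-\int_\Omega(u^1+\theta)u^2\le\|\pa_xu\|_{L^2}^2+\|\theta\|_{L^2}\|\pa_xu\|_{L^2}.
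\end{equation}
The right side is integrable on $(0,\infty)$. Poincar\'e's and Gronwall's inequalities then show that $\|u(t)\|_{L^2}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Remark \ref{variants}]
By \eqref{B}, the vorticity part of $\cD$ has $B$ norm $O(\|u_{in}\|_{H^2})$. Let $k_*=m^{-1/5}$, and let $\phi$ consist of the modes $|k|\le k_*$ of $\theta_{in}$. For $|k|>k_*$ we have $\varpi_k\|\theta_{in,k}\|\le M^{-1/6}k_*^{5/6}|k|^{-2/3}\|\na_k\theta_{in,k}\|$. Thus, for every $k$,
\[
P_k+\varpi_k\|\vth_{in,k}\|\le M^{-\frac16}\min\{1,k_*/\jb k\}^{\frac56}\jb k^{\frac16}\|\na_k\theta_{in,k}\| .
\]
By the Cauchy-Schwarz inequality over the dyadic blocks, the $B$ norm of this sequence is at most
\[
CM^{-\frac16}\Big(\sum_{n\ge0}2^{2n(\frac16-s)}\min\{1,2^{-n}k_*\}^{\frac53}\Big)^{\frac12}\|\jb{D_x}^s\theta_{in}\|_{H^1}.
\]
The square root of the sum is $O_s(1)$ for $s>\frac16$. It is $O((1+|\log m|)^{1/2})$ for $s=\frac16$, and $O(m^{-1/30})$ for $s=0$. Hence $\|\cD\|_B\le C\e m^{1/2}$ under \eqref{data}, (a) or (b). Under (c), the same bound follows from \eqref{B} with $\phi=0$. In each case Theorem \ref{general} applies when $\e_0$ is small.
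\end{proof}

\begin{remark}
The stability norms in \cite{MZZ} are summed over $k$ in $\ell^1$, and such bounds also follow here. Indeed, \eqref{Xk} implies $X\le C\cD+q*X$, where $q_l=2Cm^{-1/2}\jb l^{-1/2}X_l$. By \eqref{B}, $\|q\|_{\ell^1}\le\frac12$ if $\e_1$ is small. Iterating gives $\|X\|_{\ell^1}\le2C\|\cD\|_{\ell^1}$ whenever the right side is finite.
\end{remark}

\section{Optimality of the temperature size}\label{sec-opt}

We prove Theorem \ref{sharp}. In this section spatial norms are taken over $\Omega$, and constants may depend on $\chi$. Let $\alpha\in(0,1)$ be a small constant, to be fixed depending only on $\chi$. Put $N=Km^{1/2}$, and define $T$ by
\[
M^{\frac12}T^{\frac32}=\alpha K^{-2}.
\]
We take $c=\alpha^2$, so that $T\ge1$. All time norms below are over $(0,T)$.

\begin{lemma}\label{interior}
Under the assumptions of Theorem \ref{sharp},
\[
\|(1-y^2)\om\|_{L^\infty L^2}\lesssim K\big(NT^{\frac12}+AT\big),
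\]
with a constant independent of $\alpha$.
\end{lemma}

\begin{proof}
The maximum principle gives $\|\theta\|_{L^\infty L^\infty}\lesssim A$. Differentiating the temperature equation in $x$, we find
\[
\tfrac12\tfrac d{dt}\|\pa_x\theta\|_{L^2}^2+\mu\|\na\pa_x\theta\|_{L^2}^2=\int_\Omega\theta\,\pa_xu\cdot\na\pa_x\theta .
\]
Hence $\|\pa_x\theta\|_{L^\infty L^2}\lesssim A(1+\mu^{-1/2}N)\lesssim KA$. From \eqref{energy} and $u_{in}=0$ we get
\[
\nu^{\frac12}\|\om\|_{L^2L^2}\lesssim N+AT^{\frac12}.
\]
Let $q=1-y^2$. Testing \eqref{vort} with $q^2\om$ gives
\[
\tfrac12\tfrac d{dt}\|q\om\|_{L^2}^2\le\nu\|q'\om\|_{L^2}^2+\|q\om\|_{L^2}\big(2\|u\|_{L^\infty}\|\om\|_{L^2}+\|\pa_x\theta\|_{L^2}\big).
\]
Therefore $\|q\om\|_{L^\infty L^2}\lesssim(\nu^{1/2}+NT^{1/2})\|\om\|_{L^2L^2}+KAT$. The lemma follows because $N\le K\nu^{1/2}$ and $K,T\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
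Let $\varphi=\chi(y)\sin(x-ty)$. Both $f=\varphi$ and $f=\pa_x\varphi$ solve $(\pa_t+y\pa_x)f=0$. Since $\|u^2\|_{L^2}\le\|\pa_xu\|_{L^2}$, both satisfy
\begin{equation}\label{test}
\|u\cdot\na f\|_{L^1L^2}+M\|\Delta f\|_{L^1L^2}\lesssim NT+NT^{\frac32}+MT^3\lesssim\alpha/K .
\end{equation}
Testing the temperature and vorticity equations, we obtain
\begin{align*}
\frac d{dt}\int_\Omega\theta\,\pa_x\varphi&=\int_\Omega\theta\,(u\cdot\na+\mu\Delta)\pa_x\varphi,\\
\frac d{dt}\int_\Omega\om\varphi&=-\int_\Omega\theta\,\pa_x\varphi+\int_\Omega\om\,(u\cdot\na+\nu\Delta)\varphi .
\end{align*}
At $t=0$ we have $\int\theta\,\pa_x\varphi=2c_1A$, where $c_1=\frac\pi2\int_I\chi^2\,dy$. For small $\alpha$, the first identity, \eqref{test} and $\|\theta\|_{L^\infty L^2}\lesssim A$ give $\int\theta\,\pa_x\varphi\ge c_1A$ on $[0,T]$.

The weight $1-y^2$ is bounded below on the support of $\chi$. Hence the second identity, \eqref{test} and Lemma \ref{interior} give
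\[
\Big|\int_\Omega\om\varphi\Big|\ge\frac{c_1}2AT-C\alpha\big(NT^{\frac12}+AT\big)\qquad\text{for }t\in[T/2,T].
\]
On the other hand, $\varphi$ has zero mean in $x$, so
\[
\Big|\int_\Omega\om\varphi\Big|=\Big|\int_\Omega\big(u^1\pa_y\varphi-u^2\pa_x\varphi\big)\Big|\lesssim T\|\pa_xu(t)\|_{L^2}.
\]
Choose $t\in[T/2,T]$ with $\|\pa_xu(t)\|_{L^2}\le(2/T)^{1/2}N$, and fix $\alpha$ so small that $C\alpha\le c_1/4$. Then $AT\lesssim NT^{1/2}$, that is,
\[
A\lesssim Km^{\frac12}T^{-\frac12}=\alpha^{-\frac13}K^{\frac53}m^{\frac12}M^{\frac16}.\qedhere
\]
\end{proof}

\end{document}
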